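\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Holme's theorem for flexible varieties]{Holme's theorem for flexible varieties with a locally trivial $\G_a$-action}
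\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E25, 14L30, 14R10, 14R20}
\keywords{closed embedding, finite morphism, flexible variety, locally nilpotent derivation, linear algebraic group}

\begin{abstract}
Let $X$ be a smooth flexible variety with a $\G_a$-action that is locally trivial in codimension one. We prove that every affine variety $Z$ with $\max(2\dim Z+1,\dim TZ)\le \dim X$ is isomorphic to a closed subvariety of $X$. In particular, Holme's embedding theorem holds, with the same bound as for affine space, for the cylinder $X\times\A^1$ over an arbitrary smooth flexible variety $X$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\bk$ of characteristic zero. For an affine variety $Z$, possibly singular or reducible, put $\ED(Z)=\max(2\dim Z+1,\dim TZ)$, where $TZ$ is the Zariski tangent bundle. By a theorem of Holme \cite{Hol} (see also \cite{Swan}, \cite{Ka91}, \cite{Sr}), the inequality $\ED(Z)\le n$ guarantees a closed embedding $Z\hookrightarrow\A^n$. The bound cannot be lowered in general \cite{BMS}.

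The natural candidates to replace $\A^n$ in this theorem are the smooth \emph{flexible} varieties. These are the smooth quasi-affine varieties $X$ of dimension at least $2$ on which the group $\SAut(X)$, generated by all $\G_a$-subgroups of $\Aut(X)$, acts transitively. Kaliman \cite[Theorem 3.7]{Ka21} proved that $Z$ has an injective immersion into such an $X$ whenever $\ED(Z)\le\dim X$. The difficulty is to make it proper.

So far this has been done when $X$ visibly contains a closed affine space of dimension $\dim Z$. Feller and van Santen \cite{FvS} embedded smooth varieties $Z$ into simple algebraic groups of dimension greater than $\ED(Z)$. Kaliman \cite{Ka24} reached the bound $\ED(Z)$ for $\SL_n(\bk)$ and $\Sp_{2n}(\bk)$, and for flexible varieties with a $\G_a^m$-action all of whose orbits have dimension at least $\dim Z$. For an arbitrary smooth flexible $X$ his criterion applies to $X\times\A^m$ with $m\ge\dim Z$.

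We show that one $\G_a$-action suffices, however large $\dim Z$ is. Let us call a $\G_a$-action on $X$ with generator $\delta$ \emph{locally trivial in codimension one} if the common zeros of the functions in $\Ker\delta\cap\delta(\bk[X])$ form a set of codimension at least $2$. This is the case, for instance, when $X$ is a principal $\G_a$-bundle over a quasi-affine variety. Here are our main results.

\begin{thm}\label{int.t1}
Let $X$ be a smooth flexible variety which has a $\G_a$-action that is locally trivial in codimension one. Then every affine variety $Z$ with $\ED(Z)\le\dim X$ admits a closed embedding into $X$.
\end{thm}

\begin{thm}\label{int.t2}
Let $X$ be as in Theorem \ref{int.t1}. Then every affine variety of dimension at most $\max(2,\dim X-4)$ admits a finite morphism into $X$.
\end{thm}

The hypothesis on the action becomes automatic after multiplication by a line.

\begin{cor}\label{int.c1}
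Let $X$ be any smooth flexible variety. Then every affine variety $Z$ with $\ED(Z)\le\dim X+1$ admits a closed embedding into $X\times\A^1$.
\end{cor}

It is also automatic for groups, so no case analysis by Dynkin type is needed.

\begin{cor}\label{int.c2}
Let $G$ be a connected linear algebraic group of positive dimension with no nontrivial characters. Let $X$ be either $G$ or the product of $G$ with a smooth flexible variety. Then every affine variety $Z$ with $\ED(Z)\le\dim X$ admits a closed embedding into $X$.
\end{cor}

For $X=G$ the bound is optimal by \cite[Corollary 4.4]{FvS}. Next we consider singular targets. In \cite[Corollaries 1.3 and 1.5]{Ka24} the singular locus and the set to be avoided have codimension greater than $\dim Z$. We need no condition on the former, and codimension $2$ suffices for the latter.

\begin{cor}\label{int.c3}
Let $X$ and $Z$ be as in Theorem \ref{int.t1} and let $\varrho:X\to Y$ be a finite surjective morphism. Then $Z$ admits a closed embedding into $Y$. If $\dim Y\ge10$, then its image can be chosen disjoint from any given closed subset of $Y$ of codimension at least $2$.
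\end{cor}

We do not know whether the hypothesis on the action can be dropped from Theorem \ref{int.t1}; see Remark \ref{main.r1}.

The idea of the proof is to allow poles temporarily. We move a morphism from an affine space to $X$ by the given action, for a time that has a pole along a specially chosen hypersurface $S$. The result is proper on the complement of $S$, and it sends $S$ to the section at infinity of the orbit fibration. A second $\G_a$-action, which exists by flexibility, then slides $S$ along this section until it becomes proper over the quotient. After that the first action removes the pole without destroying properness. Two $\G_a$-actions and their sections at infinity were used for a different purpose by Flenner, Kaliman and Zaidenberg \cite{FKZ}. The sliding is governed by the leading term of one action with respect to the other, a device going back to Makar-Limanov \cite{ML}.

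Section 2 collects what we use about flexible varieties. In Section 3 we set up estimates at infinity and reduce the embedding problem to the existence of a finite morphism from an affine space. Section 4 contains an auxiliary construction of finite morphisms between affine spaces. The theorems and corollaries above are proved in Section 5.

\section{Flexible varieties}

We need two known facts. The first one comes from \cite[Proposition 1.16]{AFKKZ}. In the form below it is \cite[Proposition 2.6]{Ka24}.

\begin{prop}\label{pre.p1}
Let $X$ be a smooth flexible variety and $c$ be a natural number. There are $\G_a$-subgroups $H_1,\dots,H_s$ of $\Aut(X)$ and an open subset $U$ of the affine space $H=H_s\times\dots\times H_1$ such that $\codim_H(H\setminus U)>c$ and the morphism
$$U\times X\to X\times X,\qquad (\gamma,x)\mapsto(\gamma.x,\,x)$$
is smooth. Here $\gamma=(\gamma_s,\dots,\gamma_1)$ acts as $\gamma_s\circ\dots\circ\gamma_1$.
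\end{prop}

\begin{thm}[{\cite[Theorem 0.1]{FKZ}}]\label{pre.t1}
The complement of a closed subset of codimension at least $2$ in a smooth flexible variety is flexible.
\end{thm}

\begin{nota}\label{pre.n1}
Let $\delta$ be the locally nilpotent derivation of $\bk[X]$ that generates a $\G_a$-action on a smooth quasi-affine variety $X$. We denote by $X_\delta$ the set of points at which some element of $\Ker\delta\cap\delta(\bk[X])$ does not vanish. If $h=\delta s\in\Ker\delta$, then $X_h=\{h\ne0\}$ is isomorphic to $Q\times\A^1$. Here $Q=X_h\cap\{s=0\}$, we have $\bk[Q]=(\Ker\delta)_h$, and $s$ is the coordinate on $\A^1$. The flow of $\delta$ for time $w$ fixes the first factor and replaces $s$ by $s+wh$.
\end{nota}

\begin{exa}\label{pre.e1}
Let $X\to Q$ be a principal $\G_a$-bundle with $Q$ quasi-affine. Then $X_\delta=X$. Indeed, $Q$ is covered by affine open sets $Q_h$ with $h\in\bk[Q]$. The bundle is trivial over $Q_h$, and a fiber coordinate there becomes regular on $X$ after multiplication by a power of $h$.
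\end{exa}

\begin{defi}\label{pre.d1}
A morphism $f:Z\to X$ from an affine variety to a quasi-affine one is \emph{strongly finite} if $\xi\circ f$ is finite for some morphism $\xi$ from $X$ to an affine space.
\end{defi}

A strongly finite morphism is finite.

\section{Criterion of properness}

\begin{nota}\label{cri.n1}
Let $K=\bk((t))$, with the absolute value $|a|=2^{-\ord_t a}$. For a tuple $a=(a_i)$ of elements of $K$ put $\|a\|=\max(1,\max_i|a_i|)$, and call $a$ \emph{bounded} if $\|a\|=1$. For a closed subvariety $Z\subset\A^L$ and a morphism $g:Z\to\A^q$ put
$$B(g)=\{\zeta\in Z(K)\ :\ \zeta\text{ is unbounded and }g(\zeta)\text{ is bounded}\}.$$
We say that $g$ is \emph{quasi-finite at} a point if this point is isolated in its fiber.
\end{nota}

\begin{defi}\label{cri.d1}
Let $B$ be a set of unbounded points of $Z(K)$. A function $\chi\in\bk[Z]$ is \emph{small on $B$} if there is $\eta>0$ such that $|\chi(\zeta)|\le\|\zeta\|^{-\eta}$ for all $\zeta\in B$.
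\end{defi}

The small functions form a vector space. Every $b\in\bk[Z]$ satisfies $|b(\zeta)|\le\|\zeta\|^C$ for some constant $C$. Hence, if $\chi$ is small, then so is $b\chi^N$ for large $N$. We shall use this without comment.

\begin{lem}\label{cri.l1}
Let Notation \ref{cri.n1} hold.
\begin{enumerate}
\item The morphism $g$ is finite if and only if $B(g)=\emptyset$. In this case there is $C$ such that $\|\zeta\|\le\|g(\zeta)\|^C$ on $Z(K)$.
\item The morphism $g$ is quasi-finite at $z\in Z$ if and only if some function that is small on $B(g)$ does not vanish at $z$.
\item Let $p\in\bk[Z]$ and $S=\{p=0\}$. Suppose that $g$ is quasi-finite at every point of $S$ and that $g|_S$ is finite. Then for every $N$ there is $\chi\in\bk[Z]$ with $\chi\equiv1\bmod p$ and $|\chi(\zeta)|\le\|\zeta\|^{-N}$ on $B(g)$. Moreover, $|p(\zeta)|\ge\|\zeta\|^{-C}$ on $B(g)$ for some $C$.
\end{enumerate}
\end{lem}

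\begin{proof}
(1) If $g$ is finite, the inequality follows from equations of integral dependence for the coordinates $z_1,\dots,z_L$, and it implies $B(g)=\emptyset$. If $g$ is not finite, then the closure of its graph in $\PP^L\times\A^q$ contains a point outside $\A^L\times\A^q$. A branch of a curve in the graph tending to this point is an element of $B(g)$.

(2) Let $A=\bk[Z]$ and let $A'$ be the integral closure of $g^*\bk[\A^q]$ in $A$. Elements of $A'$ are bounded on $B(g)$. Therefore every element $\chi$ of the ideal
$$J=\{\chi\in A'\ :\ \chi z_1,\dots,\chi z_L\in A'\}$$
of $A'$ satisfies $|\chi(\zeta)|\le\|\zeta\|^{-1}$ on $B(g)$. Suppose that $g$ is quasi-finite at $z$. Zariski's main theorem \cite[Tag 00Q9]{St} gives $b\in A'$ with $b(z)\ne0$ and $A'_b=A_b$. A power of $b$ lies in $J$.

Conversely, let $z$ lie on a closed irreducible curve contracted by $g$. All branches at infinity of this curve belong to $B(g)$. A small function tends to zero along each of them, so it vanishes on the curve.

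(3) We have just seen that $J$ generates the unit ideal of $A/pA$. This ring is integral over $A'$. By lying over, $J+(A'\cap pA)=A'$. Thus some $\chi_0\in J$ has the form $1-bp$ with $b\in A$, and we take $\chi=\chi_0^N$. Finally, $|bp|=1$ on $B(g)$, which gives the last assertion.
\end{proof}

The next statement reduces the embedding problem to a question about affine spaces. Its transversality part is the standard argument used in \cite{Ka21} and \cite{Ka24}.

\begin{prop}\label{cri.p1}
Let $X$ be a smooth flexible variety, $\varphi:\A^k\to X$ be a strongly finite morphism, and $\varrho:X\to Y$ be a quasi-finite morphism. Let $Z$ be an affine variety with $\dim Z\le k$ and $\ED(Z)\le\dim X$. Then there is a strongly finite morphism $f:Z\to X$ such that $\varrho\circ f$ is injective on points and on Zariski tangent spaces.
\end{prop}

\begin{proof}
Put $n=\dim X$. Fix a closed embedding $Z\subset\A^L$ and a finite morphism $\nu:Z\to\A^k$. Take $H$ and $U$ from Proposition \ref{pre.p1} with $c=\dim Z$. For $N\ge1$ and an affine linear map $\iota:\A^L\to H$ put
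$$f_N=\varphi(\nu_1^N,\dots,\nu_k^N),\qquad f(z)=\iota(z).f_N(z).$$

Choose $\xi$ such that $\xi\circ\varphi$ is finite. By Lemma \ref{cri.l1}(1) we have $\|\xi(f_N(\zeta))\|\ge\|\zeta\|^{N/C}$ with $C>0$ independent of $N$. The expression $\xi(\gamma^{-1}.x)$ is a polynomial in $\gamma\in H$, of degree $b$ say. Its coefficients form a tuple $\xi'$ of regular functions on $X$. If $\xi'(f(\zeta))$ is bounded, then $\|\xi(f_N(\zeta))\|\le\|\zeta\|^b$. Fix $N>bC$. Then $B(\xi'\circ f)=\emptyset$, so $f$ is strongly finite for every $\iota$.

For a general $\iota$ we have $\iota(Z)\subset U$. The set $X\times_YX\subset X\times X$ has dimension $n$. So does $\Ker\varrho_*\subset TX$. Indeed, the restriction of $\varrho$ to any irreducible subvariety is generically an immersion, so the locus where the kernel has dimension at least $j$ has codimension at least $j$.

Let $z\ne z'$ be points of $Z$. The linear map $\iota\mapsto(\iota(z),\iota(z'))$ is surjective. Hence $\iota\mapsto(f(z),f(z'))\in X\times X$ is smooth where $\iota(z),\iota(z')\in U$. There the condition $\varrho(f(z))=\varrho(f(z'))$ has codimension at least $n>2\dim Z$.

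Similarly, for $0\ne v\in T_zZ$ the map $\iota\mapsto(\iota(z),\iota_*v)$ is surjective. Hence $\iota\mapsto f_*v\in TX$ is smooth where $\iota(z)\in U$. There the condition $\varrho_*f_*v=0$ has codimension at least $n$, while the lines $\bk v$ form a family of dimension at most $\dim TZ-1<n$. Thus a general $\iota$ has all the required properties.
\end{proof}

\section{Avoiding subsets of codimension two}

In Section 5 we shall have to make two coprime polynomials comaximal by a finite change of variables. The following statement is sufficient for this purpose.

\begin{prop}\label{av.p1}
For every closed subset $Y\subset\A^{k+2}$ of codimension at least $2$ there is a finite morphism $\A^k\to\A^{k+2}$ whose image does not meet $Y$.
\end{prop}

The proof combines shears that fix $Y$, as in \cite{Wi}, with the substitution of a function for a homotopy parameter, as in Quillen's patching \cite{Qu}. We write $a\perp b$ if the functions $a$ and $b$ have no common zero.

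\begin{lem}\label{av.l1}
Let $V$ be an affine space and $x:V\to\A^k$ be a quasi-finite morphism. Let $p\in\bk[V]$ be such that $(x,p)$ is finite. Let $P(T)$ and $Q(T)$ be monic polynomials of positive degree with coefficients in $x^*\bk[\A^k]$. Suppose that $P(0)\perp P(\mu_0)$ for some $\mu_0\in\bk[V]$. Then there are $z,y\in\bk[V]$ such that $(x,z)$ is finite and $P(z)\perp Q(y)$.
\end{lem}

\begin{proof}
Put $B=B(x)$, $e=\deg P$ and $\tilde Q(T)=T^{\deg Q}Q(1/T)$, so that $\tilde Q(0)=1$. The coefficients of $P$ and $Q$ are bounded on $B$. By Lemma \ref{cri.l1}(1) there is $\eta>0$ with $|p(\zeta)|\ge\|\zeta\|^\eta$ on $B$. Note that $x$ is finite on the zero set of any function that has no zeros on $B$. Hence Lemma \ref{cri.l1}(3) applies to every such function.

\emph{Step 1.} Choose $u=1+cP(\mu_0)\in\bk[V]$ divisible by $P(0)$. For $N\ge1$ put $\mu=\mu_0+up^N$. Then $P(\mu)=\sum_{i\le e}c_i\,(up^N)^i$, where $c_e=1$ and the $c_i$ do not depend on $N$. Choose $\chi=1-\sigma p^{Ne}$ with $|\chi(\zeta)|\le\|\zeta\|^{-N}$ on $B$. In particular $|\sigma|=|p|^{-Ne}$ on $B$. Put
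$$w=u^{e+1}-\sigma uP(\mu)=\chi u^{e+1}-\sum_{i<e}\sigma p^{Ni}c_iu^{i+1}.$$
The second expression shows that $|w|<1$ on $B$ if $N$ is large. Fix such an $N$ and put $\lambda=p\,\tilde Q(w)$. Then $|\lambda|=|p|>1$ on $B$, so $P(\lambda)$ has no zeros on $B$.

At a zero of $\tilde Q(w)$ we have $\lambda=0$ and $w\ne0$. As $P(0)$ divides $w$, we also have $P(0)\ne0$ there. Hence
\begin{equation}\label{av.eq1}
P(\lambda)\perp\tilde Q(w).
\end{equation}

\emph{Step 2.} For $\theta\in\bk[V]$ define successively
\begin{align*}
\mu_1&=\lambda+\theta(\mu_0-\lambda), & u_1&=1+\theta cP(\mu_1),\\
\mu_2&=\mu_1+\theta u_1p^N, & w_2&=u_1^{e+1}-\theta\sigma u_1P(\mu_2).
\end{align*}
Clearly $P(\mu_1)\perp u_1$. Since $\mu_2\equiv\mu_1\bmod u_1$, we get $P(\mu_2)\perp u_1$ and therefore $P(\mu_2)\perp w_2$. The pair $(\mu_2,w_2)$ equals $(\lambda,1)$ for $\theta=0$ and $(\mu,w)$ for $\theta=1$. Put
$$z=\lambda+(\mu_2-\lambda)\,\tilde Q(w_2).$$
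Then $z-\lambda$ is a polynomial in $\theta$ without constant term, whose coefficients are fixed elements of $\bk[V]$. By Lemma \ref{cri.l1}(3) we can choose $\theta\equiv1\bmod P(\lambda)$ such that $|z-\lambda|\le1$ on $B$. Then $|z|>1$ on $B$, so $(x,z)$ is finite.

Since $w_2\equiv w\bmod P(\lambda)$, Formula \eqref{av.eq1} gives $P(\lambda)\perp\tilde Q(w_2)$. We have $z=\lambda$ where $\tilde Q(w_2)=0$, and $z=\mu_2$ where $w_2=0$. Thus $w_2$ and $\tilde Q(w_2)$ are both invertible modulo $P(z)$. Choose $y$ with $yw_2\equiv1\bmod P(z)$. Then $w_2^{\deg Q}Q(y)\equiv\tilde Q(w_2)\bmod P(z)$, whence $P(z)\perp Q(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{av.p1}]
Choose linear coordinates $(x,z,y)$ on $\A^k\times\A^2$ such that $Y$ is finite over $\A^k$. Then $Y\subset\{P(x,z)=Q(x,y)=0\}$, where $P$ and $Q$ are monic of positive degree in the last variable. So it suffices to prove the following.

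\smallskip
$(*_k)$ \emph{For any such $P$ and $Q$ there are a quasi-finite morphism $x:\A^k\to\A^k$ and $z,y\in\bk[\A^k]$ such that $(x,z)$ is finite and $P(x,z)\perp Q(x,y)$.}
\smallskip

This is obvious for $k=0$. Let $k\ge1$ and write $x=(x',x_k)$. After a translation of the last variable we may assume that $P(x,0)$ is not identically zero. After a linear change of $x$ it divides a polynomial $P_1(x',x_k)$ that is monic of positive degree in $x_k$. The set $\{P_1(x)=P(x,T)=0\}$ is finite over $\A^{k-1}$. Hence some polynomial $Q_1(x',T)$, monic of positive degree in $T$, vanishes on it.

Apply $(*_{k-1})$ to $P_1$ and $Q_1$. We get a quasi-finite $x':\A^{k-1}\to\A^{k-1}$ and functions $z_1,y_1$ such that $(x',z_1)$ is finite and $P_1(x',z_1)\perp Q_1(x',y_1)$. By Lemma \ref{cri.l1}(2) there are functions $\epsilon_1,\dots,\epsilon_s$ on $\A^{k-1}$ that are small on $B(x')$ and have no common zero. On $V=\A^{k-1}\times\A^1$, with last coordinate $p$, put
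$$\tau=\sum_{i=1}^s\epsilon_i^Np^i,\qquad \mu_0=y_1+\tau P_1(x',z_1),\qquad x_k=z_1+\tau Q_1(x',\mu_0).$$
Then $P_1(x',z_1)\perp Q_1(x',\mu_0)$, and so $P_1(x',x_k)\perp Q_1(x',\mu_0)$. For $x=(x',x_k)$ this implies $P(x,0)\perp P(x,\mu_0)$.

Consider a line $\{v\}\times\A^1$. On it $\tau$ is nonconstant. Furthermore, $Q_1(x',\mu_0)$ is nonconstant on it if $P_1(x',z_1)\ne0$ at $v$, and is a nonzero constant otherwise. Hence $x_k$ is nonconstant on every such line, and $x:V\to\A^k$ is quasi-finite.

If $N$ is large, then $|x_k-z_1|\le1$ at all points $(\zeta,p)$ with $\zeta\in B(x')$ and $|p|\le1$. Since $|z_1|>1$ on $B(x')$, the morphism $(x,p)$ is finite by Lemma \ref{cri.l1}(1). Now Lemma \ref{av.l1} yields $(*_k)$.
\end{proof}

\section{Main Theorem}

All results stated in the Introduction follow from the next one.

\begin{thm}\label{main.t1}
Let $X$ be a smooth flexible variety of dimension $n$ with a $\G_a$-action that is locally trivial in codimension one. Then there is a strongly finite morphism $\A^{\max(2,\,n-4)}\to X$.
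\end{thm}

\begin{nota}\label{main.n1}
Let $\delta$ generate the given action and let $\alpha_w$ be its flow. Choose $s_1,\dots,s_l\in\bk[X]$ with $0\ne h_i=\delta s_i\in\Ker\delta$ such that the sets $X_{h_i}\simeq Q_i\times\A^1$ cover $X_\delta$. Replacing each $s_i$ by several of its multiples by invariants, we may assume that all $Q_i$ are affine. Choose a morphism $\pi:X\to\A^q$ whose coordinates lie in $\Ker\delta$ and include the $h_i$, and which identifies each $Q_i$ with a closed subvariety of $\{h_i\ne0\}\subset\A^q$. Then $\pi$ has rank $n-1$ on $X_\delta$, and
\begin{equation}\label{main.eq1}
\overline{\pi(X)}\cap\{h_1\ne0\}=Q_1.
\end{equation}

By flexibility there is a $\G_a$-action $\alpha'_\tau$ whose generator $\delta'$ is not proportional to $\delta$ at a general point. Let $\pi':X\to\A^{n-1}$ be given by algebraically independent elements of $\Ker\delta'$. Put $\Psi(x,w)=\pi'(\alpha_wx)$ and expand
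\begin{equation}\label{main.eq2}
\pi(\alpha'_\tau\alpha_wx)=\sum_{i,j}\Gamma_{ij}(x)\,w^i\tau^j,\qquad
\Gamma_{ij}=\frac{\delta^i(\delta')^j\pi}{i!\,j!}.
\end{equation}
Here $\Gamma_{i0}=0$ for $i>0$, and $\Gamma_{01}\ne0$. Let $m/r$, with integers $m\ge0$ and $r\ge1$, be the largest ratio $i/j$ for which $j\ge1$ and $\Gamma_{ij}\ne0$. Put
$$\Theta(x,a)=\sum_{ri=mj}\Gamma_{ij}(x)\,a^j.$$
By the maximality of $m/r$, all coefficients of $\Theta$ lie in $\Ker\delta$. Moreover $\Theta(x,0)=\pi(x)$, and $\Theta$ does depend on $a$. Finally, $\Theta$ takes values in $\overline{\pi(X)}$, since $\Theta(x,a)$ is the value at $t=0$ of the polynomial obtained from \eqref{main.eq2} by putting $w=t^{-r}$ and $\tau=at^m$.
\end{nota}

Until the proof of Theorem \ref{main.t1} we assume that $n\ge5$.

\begin{lem}\label{main.l1}
There is a morphism $f_0:\A^{n-2}\to X_\delta$ such that $\pi\circ f_0$ is quasi-finite outside a subset of codimension at least $2$, and the maps
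$$\Theta_0(z,a)=\Theta(f_0(z),a)\quad\text{and}\quad\Psi_0(z,w)=\Psi(f_0(z),w)$$
are quasi-finite at a general point of $\A^{n-2}\times\A^1$.
\end{lem}

\begin{proof}
The variety $X_\delta$ is flexible by Theorem \ref{pre.t1}. Proposition \ref{pre.p1} gives a morphism $\varphi:H\to X_\delta$ from an affine space that is smooth on an open set $U$ with $\codim_H(H\setminus U)\ge2$. We take $f_0=\varphi\circ\iota$ for a general affine linear map $\iota:\A^{n-2}\to H$. Note that the value and the differential of $\iota$ at a given point can be prescribed arbitrarily.

The map $\pi\circ\varphi$ has rank $n-1$ on $U$, and the non-injective linear maps $\bk^{n-2}\to\bk^{n-1}$ have codimension $2$. So the pairs $(z,\iota)$ for which $\pi\circ f_0$ is not an immersion at $z$ form a set of codimension at least $2$. This proves the first assertion.

At a general point $(x,a)$ the map $\Theta(\cdot,a)$ has rank at least $n-1$, and $\partial\Theta/\partial a\ne0$. Hence $d\Theta$ is injective on $E\oplus\bk\,\partial/\partial a$ for a general $(n-2)$-dimensional subspace $E\subset T_xX$. Thus for a general $\iota$ the map $\Theta_0$ is an immersion at some point. The same argument applies to $\Psi$.
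\end{proof}

\begin{nota}\label{main.n2}
Let $R\subset B(\pi\circ f_0)$ be the set of unbounded $z\in K^{n-2}$ for which all coefficients of $\Theta_0(z,\cdot)$ are bounded. By Lemmas \ref{main.l1} and \ref{cri.l1}(2) there is a nonzero polynomial
$$G(z,w)=G_e(z)w^e+\dots+G_0(z),\qquad G_e\ne0,$$
that is small on $B(\Psi_0)$. Replacing $G$ by $wG^N$, we may assume that $e\ge1$. In the same way we choose a polynomial
$$F(z,a)=F_c(z)a^c+\dots+F_0(z),\qquad F_c\ne0,$$
that is small on $B(\Theta_0)$ and divisible by the nonzero polynomial $a\,G_e(z)\,h_1(\Theta_0(z,a))$.
\end{nota}

We now choose the hypersurface that will carry the pole.

\begin{lem}\label{main.l2}
There are polynomials $d$ and $\omega$ on $\A^{n-2}$ such that $d$ is small on $R$, the set $\{d=\omega=0\}$ has codimension at least $2$, and $F(z,1/\omega(z))=1$ on $\{d=0\}\setminus\{\omega=0\}$.
\end{lem}

\begin{proof}
If $z\in R$, then $(z,a)\in B(\Theta_0)$ for all $a\in\bk$. Each $F_i$ is a linear combination of the polynomials $F(\cdot,a)$ with $a\in\bk$, so it is small on $R$. By Lemmas \ref{main.l1} and \ref{cri.l1}(2), the common zeros of the functions that are small on $B(\pi\circ f_0)$ have codimension at least $2$. Hence one of these functions, say $\omega$, is coprime to $F_c$. It remains to put
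$$d=F_c+F_{c-1}\omega+\dots+F_0\omega^c-\omega^c.\qedhere$$
\end{proof}

\begin{nota}\label{main.n3}
Let $V=\A^{n-4}$. By Proposition \ref{av.p1} there is a finite morphism $V\to\A^{n-2}$ whose image misses $\{d=\omega=0\}$. We pull back $z$, $f_0$, $d$, $\omega$, $G_e$ and $R$ to $V$ and keep their names. By Lemma \ref{cri.l1}(1), $\|\zeta\|\le\|z(\zeta)\|^C$ on $V(K)$. In particular, $d$ is still small on $R$. Put $S=\{d=0\}\subset V$. The morphism
$$\hat g=\Theta_0(z,1/\omega)$$
is defined in a neighborhood of $S$.
\end{nota}

\begin{lem}\label{main.l3}
The functions $G_e$ and $h_1(\hat g)$ have no zeros on $S$. The morphism $\hat g$ is quasi-finite at every point of $S$, and $\hat g|_S$ is finite. There is $\ell_0$ such that every morphism $g:V\to\A^q$ with $g\equiv\hat g\bmod d^{\ell_0+1}$ near $S$ is also quasi-finite at every point of $S$.
\end{lem}

\begin{proof}
We have $F(z,1/\omega)=1$ on $S$. The first assertion follows from the divisibility property of $F$. By Lemma \ref{cri.l1}(2), $\Theta_0$ is quasi-finite wherever $F\ne0$. Hence $\hat g$ is quasi-finite along $S$. A point of $B(\hat g|_S)$ would give a point of $B(\Theta_0)$ at which $F=1$, which is impossible. So $\hat g|_S$ is finite.

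The lengths of the fibers of a quasi-finite morphism of varieties are bounded. Thus there is $\ell_0$ such that for every $v\in S$ the maximal ideal $\mathfrak m$ of $\mathcal O_{V,v}$ satisfies
$$\mathfrak m^{\ell_0}\subset(\hat g-\hat g(v))\subset(g-g(v))+\mathfrak m^{\ell_0+1}.$$
By Nakayama's lemma $\mathfrak m^{\ell_0}\subset(g-g(v))$, as required.
\end{proof}

Let $W'\subset\bk[X]$ be a finite-dimensional $\delta'$-stable subspace containing the $s_i$, the coordinates of $\pi'$, and the coordinates of all coefficients of $\Theta$ (in particular, those of $\pi$). Let $W\supset W'$ be a finite-dimensional $\delta$-stable subspace. We call a point of $X(K)$ \emph{$W$-bounded} if all functions in $W$ are bounded at it, and similarly for $W'$. If $|\sigma|\le1$, then $\alpha_\sigma$ preserves $W$-boundedness and $\alpha'_\sigma$ preserves $W'$-boundedness.

The following lemma is the central step. It creates the pole and slides it along the section at infinity.

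\begin{lem}\label{main.l4}
Suppose that $S\ne V$. Then there is a morphism $f_2:V\setminus S\to X$ with the following properties.
\begin{enumerate}
\item If $\zeta\in V(K)$ is unbounded and $d(\zeta)\ne0$, then $f_2(\zeta)$ is not $W'$-bounded.
\item The map $\pi\circ f_2$ extends to a morphism $g:V\to\A^q$, and $g\equiv\hat g\bmod d^{\ell_0+1}$ near $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $f_0(V)\subset X_\delta$, there are $b_i\in\bk[V]$ with $\sum b_ih_i(f_0)=1$. Then $w=\sum b_i\,\big(s_i(\alpha_wf_0)-s_i(f_0)\big)$ identically in $w$. So there is $C_0>0$ such that for all $\zeta\in V(K)$ and $w\in K$,
\begin{equation}\label{main.eq3}
\alpha_wf_0(\zeta)\text{ is }W'\text{-bounded}\quad\Longrightarrow\quad|w|\le\|\zeta\|^{C_0}.
\end{equation}

Choose $\beta\in\bk[V]$ with $\beta G_e\equiv1\bmod d$. Put $D=d^\ell$ and $\kappa=\beta D^{re}$, where $\ell>\ell_0$ is so large that $|\kappa|\le1$ and $|D|^r<\|\zeta\|^{-C_0}$ on $R$. For $M\ge1$ define on $V\setminus S$
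$$w=D^{-r}+\kappa^M,\qquad f_1=\alpha_wf_0.$$
We claim that $f_1(\zeta)$ is not $W'$-bounded when $\zeta$ is unbounded. Otherwise $\zeta\in R$, because the coefficients of $\Theta$ are $\delta$-invariant. But then $|w|=|D|^{-r}>\|\zeta\|^{C_0}$, contrary to \eqref{main.eq3}.

The second action can destroy this property only on the set
$$B=\{\zeta\in V(K)\ :\ \zeta\text{ is unbounded},\ d(\zeta)\ne0,\ \pi'(f_1(\zeta))\text{ is bounded}\}.$$
The summand $\kappa^M$ was included in $w$ in order to separate $B$ from $S$ by a polynomial. Namely, consider
$$\chi=\kappa\,G(z,w)=\beta\sum_{i=0}^eG_i(z)\,(1+D^r\kappa^M)^i\,D^{r(e-i)}.$$
This is a polynomial on $V$, and $\chi\equiv\beta G_e\equiv1\bmod d$. Let us show that $\chi$ is small on $B$ if $M$ is large.

Let $\zeta\in B$ and put $\nu=\|(z(\zeta),w(\zeta))\|$. Then $(z(\zeta),w(\zeta))\in B(\Psi_0)$. So at $\zeta$ we have
$$|G(z,w)|\le\nu^{-\eta},\qquad\|\zeta\|\le\nu^{C},\qquad|\beta|\le\nu^{C},$$
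with constants $\eta>0$ and $C\ge1$ that do not depend on $M$ or $\zeta$. Suppose that $|\kappa|>1$. Then $|D|^{-re}<|\beta|$, so $|D|^{-r}\le\nu^C$, and
$$|\kappa|^M\le\max(|w|,|D|^{-r})\le\nu^C.$$
Thus $|\kappa|\le\nu^{C/M}$ in every case, and $|\chi|\le\nu^{C/M-\eta}$. We fix $M>C/\eta$, and then $\chi$ is small on $B$.

Choose $a\in\bk[V]$ with $a\omega\equiv1\bmod D$. The polynomial $\chi_1=1-(1-\chi^N)^\ell$ is congruent to $1$ modulo $D$, and $|\chi_1|\le|\chi|^N$ on $B$. Fix $N$ so large that $\tau=a\chi_1D^m$ satisfies $|\tau|\le1$ on $B$, and put
$$f_2=\alpha'_\tau f_1.$$
Suppose that $\zeta$ is unbounded and $f_2(\zeta)$ is $W'$-bounded. Since $\pi'\circ f_1=\pi'\circ f_2$, we have $\zeta\in B$. Hence $|\tau(\zeta)|\le1$ and $f_1(\zeta)$ is $W'$-bounded. This contradicts the claim above and proves (1).

By Formula \eqref{main.eq2},
$$\pi\circ f_2=\sum_{i,j}\Gamma_{ij}(f_0)\,(1+D^r\kappa^M)^i\,(a\chi_1)^j\,D^{mj-ri}.$$
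In every nonzero term $mj-ri\ge0$. So this is a polynomial map, and it is congruent to $\Theta_0(z,a)$ modulo $D$. This proves (2).
\end{proof}

It remains to remove the pole.

\begin{lem}\label{main.l5}
There is a strongly finite morphism $f:V\to X$.
\end{lem}

\begin{proof}
If $S=V$, then $\hat g$ is finite and takes values in $Q_1$, by Lemma \ref{main.l3} and Formula \eqref{main.eq1}. In this case we take $f=(\hat g,0):V\to Q_1\times\A^1\subset X$.

Otherwise let $f_2$ and $g$ be as in Lemma \ref{main.l4}. By Lemma \ref{main.l3}, $g$ is quasi-finite along $S$, the morphism $g|_S$ is finite, and $h_1(g)$ has no zeros on $S$. Choose $j\ge1$ such that $d^js_1(f_2)$ is a polynomial, and apply Lemma \ref{cri.l1}(3) to $g$ and $p=d^j$. Its last assertion shows that $d$ has no zeros on $B(g)$ and that $|s_1(f_2(\zeta))|\le\|\zeta\|^C$ there for some $C$. Multiplying an inverse of $h_1(g)$ modulo $d^j$ by a function $\chi$ from that lemma, we obtain $u\in\bk[V]$ such that
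$$u\,h_1(g)\equiv1\bmod d^j\qquad\text{and}\qquad|u\,s_1(f_2)|\le1\ \text{ on }B(g).$$
On $V\setminus S$ put $\sigma=-u\,s_1(f_2)$ and $f=\alpha_\sigma f_2$. Then $\pi\circ f=g$, and
$$s_1(f)=s_1(f_2)\,\big(1-u\,h_1(g)\big)$$
is a polynomial. By Formula \eqref{main.eq1}, the pair $(g,s_1(f))$ maps the neighborhood $\{h_1(g)\ne0\}$ of $S$ into $Q_1\times\A^1\simeq X_{h_1}$. Hence $f$ extends to a morphism $V\to X$.

Suppose that $\zeta$ is unbounded and $f(\zeta)$ is $W$-bounded. Then $\zeta\in B(g)$, so $d(\zeta)\ne0$ and $|\sigma(\zeta)|\le1$. Therefore $f_2(\zeta)$ is $W$-bounded, contrary to Lemma \ref{main.l4}(1). By Lemma \ref{cri.l1}(1), $\xi\circ f$ is finite for a basis $\xi$ of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.t1}]
In view of Lemma \ref{main.l5}, we only need a strongly finite morphism $\A^2\to X$ for arbitrary $n\ge2$. Since $X_\delta$ is flexible, it contains a $\G_a$-orbit $\gamma:\A^1\to X_\delta$ such that $\pi\circ\gamma$ is nonconstant, and hence finite. Put $f(z,w)=\alpha_w\gamma(z)$. If $\pi(f)$ is bounded, then so is $z$. If the $s_i(f)$ are bounded as well, then so is $w$, by the identity preceding \eqref{main.eq3} with $\gamma$ in place of $f_0$. Thus $f$ is strongly finite.
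\end{proof}

\begin{proof}[Proof of Theorems \ref{int.t1} and \ref{int.t2}]
Theorem \ref{int.t2} follows from Theorem \ref{main.t1} and Noether normalization. If $\ED(Z)\le n=\dim X$, then
$$\dim Z\le\Big\lfloor\frac{n-1}{2}\Big\rfloor\le\max(2,n-4).$$
So Theorem \ref{main.t1} and Proposition \ref{cri.p1} give a finite morphism $Z\to X$ that is injective on points and on tangent spaces. Such a morphism is a closed embedding.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{int.c1} and \ref{int.c2}]
The first corollary is the case $G=\G_a$ of the second. The case $X=\G_a$ is covered by Holme's theorem. In all other cases $X$ is flexible, because $G$ is generated by its $\G_a$-subgroups. For any one of these subgroups, $G\to G/\G_a$ is a principal bundle. Its base is quasi-affine by Chevalley's theorem, since $\G_a$ has no nontrivial characters. Now apply Example \ref{pre.e1} and Theorem \ref{int.t1}.
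\end{proof}

\begin{proof}[Proof of Corollary \ref{int.c3}]
Theorem \ref{main.t1} and Proposition \ref{cri.p1} give $f:Z\to X$ such that $\varrho\circ f$ is finite and injective on points and tangent spaces. This proves the first assertion.

Let $n=\dim X\ge10$, and let $\Sigma\subset X$ be the preimage of the subset to be avoided. Take a strongly finite $\varphi:\A^{n-4}\to X$. By Proposition \ref{pre.p1}, after composing $\varphi$ with a general $\gamma\in H$ we may assume that $\varphi^{-1}(\Sigma)$ has codimension at least $2$. Proposition \ref{av.p1} then gives a strongly finite morphism $\A^{n-6}\to X\setminus\Sigma$. We have $\dim Z\le\lfloor(n-1)/2\rfloor\le n-6$, so Proposition \ref{cri.p1} applies to the flexible variety $X\setminus\Sigma$. Since $\bk[X\setminus\Sigma]=\bk[X]$, the resulting morphism $f:Z\to X\setminus\Sigma$ is finite as a morphism into $X$. Hence $\varrho\circ f$ is the required closed embedding.
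\end{proof}

\begin{rem}\label{main.r1}
Local triviality in codimension one allowed us to choose $f_0$ with values in $X_\delta$ in Lemma \ref{main.l1}, and hence to obtain the estimate \eqref{main.eq3}. This estimate fails in general when $f_0$ meets a divisor along which the general orbit splits into several orbits. For this reason our argument does not settle Holme's theorem for an arbitrary smooth flexible variety $X$ itself, but only for $X\times\A^1$.
\end{rem}

\end{document}
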